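\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\id{\operatorname{id}}
\def\rk{\operatorname{rk}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}

\begin{document}

\title[Orders of Reversals of Shifts of Finite Type]{Orders of Reversals of Mixing Shifts of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B10; Secondary 15A63, 15B36}

\keywords{Shift of finite type, reversal, flip, dimension module, bilinear form}


\begin{abstract}
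We construct a mixing shift of finite type that is conjugate to its inverse, but only by homeomorphisms of infinite order. We determine all sets that occur as the set of finite orders of the reversals of a mixing shift of finite type. We also give a necessary and sufficient condition, in terms of bilinear forms on the dimension module, for all large powers of such a shift to have a reversal of a prescribed order.
\end{abstract}

\maketitle

\section{Introduction}
All shifts in this paper are two-sided, and mixing shifts are assumed to have more than one point.

\subsection{Motivation and historical remarks}
A \emph{reversal} of a homeomorphism $\sigma\colon X\to X$ is a homeomorphism $\varphi\colon X\to X$ such that $\varphi\sigma=\sigma^{-1}\varphi$. If one exists, $\sigma$ is called \emph{reversible}. A reversal of order $2$ is a \emph{flip}. Three basic questions arise for any class of reversible maps (see, \emph{e.g.}, O'Farrell~\cite[\S4]{OFarrell}). Is there always a reversal of finite order? Which orders occur? Is the least order bounded?

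We answer these questions for mixing shifts of finite type. Such a shift $\sigma_A$ is given by a finite directed graph with adjacency matrix $A$, and its inverse is given by the transpose $A^T$. Here the first question has a concrete meaning: a reversal of finite order exists if and only if the shift can be presented by a graph that is isomorphic to the same graph with all edges reversed. This description is due to Kim, Lee and Park~\cite{KLP} for flips; for arbitrary finite order, see Lee, Park and Shin~\cite{LPS} and Ryu~\cite{Ryu2}. It is the starting point for the study of zeta functions and conjugacy invariants of reversals~\cite{KLP,Ryu1,Ryu2}. For reversals of other subshifts, see Choi and Kim~\cite{CK} and Baake, Roberts and Yassawi~\cite{BRY}.

Reversibility itself is a special case of the classification problem of Williams~\cite{Williams}. A necessary condition is that $A$ and $A^T$ have isomorphic dimension modules, and this can fail already for $2\times2$ matrices (see~\cite{LM}). Kim and Roush~\cite{KR} showed that the dimension module does not classify mixing shifts of finite type, and the recent preprint~\cite{Decidable} gives a counterexample consisting of a matrix and its transpose. Thus, a criterion in terms of the dimension module can only be expected to apply to large powers of a shift.

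To the best of our knowledge, it has not been decided whether every reversible mixing shift of finite type has a reversal of finite order, \emph{i.e.}, whether reversibility can always be seen on a single graph.

\subsection{Principal results}
Our first result is that the answer is negative.

\begin{theorem}\label{th.infinite}
There is a $30\times30$ matrix $A$ of positive integers such that $\sigma_A$ is conjugate to its inverse, but every reversal of $\sigma_A$ has infinite order. The same holds for each power $\sigma_A^n$, $n\ge1$.
\end{theorem}

The matrix is written out in Remark~\ref{rem.explicit}. For a reversible map $\sigma$, let $\rho(\sigma)\le\infty$ be the least order of a reversal.

\begin{theorem}\label{th.orders}
If $\sigma$ is a reversible mixing shift of finite type, then
\[
\rho(\sigma)\in\{2,4,8,\ldots\}\cup\{\infty\}.
\]
If $\rho(\sigma)<\infty$, the finite orders of the reversals of $\sigma$ are exactly the multiples of $\rho(\sigma)$. For each value $\rho$ in the above list, there is a reversible mixing shift of finite type $\sigma$ with $\rho(\sigma^n)=\rho$ for all $n\ge1$.
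\end{theorem}

The obstructions come from bilinear forms. An isomorphism between the dimension modules of $A$ and $A^T$ is a bilinear form $b$ on the dimension group $G_A$, which we call a \emph{self-duality}. Its \emph{asymmetry} is the automorphism $g$ of $G_A$ defined by $b(y,x)=b(gx,y)$; see \S\ref{ss.dual}. For large powers, we find all obstructions.

\begin{theorem}\label{th.criterion}
Let $\sigma_A$ be a mixing shift of finite type given by a primitive matrix $A$, and let $r\ge1$ be a power of $2$. The following are equivalent:
\begin{enumerate}
\item for all sufficiently large $n$, the shift $\sigma_A^n$ has a reversal $\varphi$ with $\varphi^{2r}=\id$;
\item such a reversal exists for at least one $n\ge1$ for which distinct eigenvalues of $A$ have distinct $n$-th powers;
\item $G_A$ has a self-duality whose asymmetry $g$ satisfies $g^r=\id$ and permutes some $\Z_2$-basis of the completion $\varprojlim G_A/2^kG_A$.
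\end{enumerate}
In particular, all large powers of $\sigma_A$ have flips if and only if $G_A$ has a symmetric self-duality.
\end{theorem}

The $2$-adic condition in (3) cannot be omitted, see Proposition~\ref{prop.2adic}.

The results that we claim as new are Theorems~\ref{th.infinite} and~\ref{th.criterion}. As far as we recall, reversible shifts of finite type without flips already appear in~\cite{LPS}, which we have not been able to consult. We therefore claim no priority for the part of Theorem~\ref{th.orders} that concerns finite values of $\rho$, although we prove it in full.

\subsection{Contents of the paper}
In \S\ref{s.modules}, we introduce self-dualities of dimension modules. In \S\ref{s.reversals}, we derive the necessary condition for a reversal of finite order and describe the set of orders. In \S\ref{s.frames}, we show that this condition suffices for large powers, proving Theorem~\ref{th.criterion}. In \S\ref{s.lattices}, we glue unimodular lattices that have very few self-dualities and realize them by reversible shifts. In \S\ref{s.applications}, three choices of the gluing data complete the proofs of Theorems~\ref{th.infinite} and~\ref{th.orders} and give Proposition~\ref{prop.2adic}.

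\section{Dimension modules}\label{s.modules}

\subsection{The module and its dual}\label{ss.module}
Let $A$ be an integral $d\times d$ matrix, acting on row vectors. Put
\[
V_A:=\Q^dA^d,\qquad G_A:=\{x\in V_A\mid xA^k\in\Z^d\text{ for some }k\ge0\},
\]
and let $\delta$ be the automorphism $x\mapsto xA$ of $V_A$ and $G_A$. The pair $(G_A,\delta)$ is the \emph{dimension module} of $A$ (see Krieger~\cite{Krieger} or~\cite[\S7.5]{LM}; we do not include the order). It is canonically isomorphic to the direct limit of $\Z^d$ under $A$. The dimension module of $A^n$ is $(G_A,\delta^n)$. If $A=UW$ and $A'=WU$ for integral matrices $U,W$, then $x\mapsto xU$ is an isomorphism of the dimension modules of $A$ and $A'$. We usually abbreviate $V:=V_A$ and $G:=G_A$.

A \emph{generating lattice} is a finitely generated subgroup $L\subset G$ such that $\delta L\subset L$ and $G=\bigcup_k\delta^{-k}L$. An example is $L=\Z^dA^d$. Define
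\[
G^\vee:=\{v\in V^*\mid \text{for each $x\in G$, one has $v(\delta^kx)\in\Z$ for all large $k$}\}.
\]
For any generating lattice $L$, we have $v\in G^\vee$ if and only if $v(\delta^kL)\subset\Z$ for some~$k$. Hence, $G^\vee$ does not change when $\delta$ is replaced with $\delta^n$.

The pairing $(x,y)\mapsto xy^T$ identifies $V_{A^T}$ with $V_A^*$ and the action of $A^T$ with $\delta^*$. Taking $L=\Z^dA^d$, we see that it identifies $G_{A^T}$ with $G_A^\vee$.

\subsection{Self-dualities}\label{ss.dual}
Bilinear forms are not assumed to be symmetric.

\begin{definition}
A \emph{self-duality} of $(G,\delta)$ is a nondegenerate bilinear form $b$ on $V$ such that $b(\delta x,y)=b(x,\delta y)$ and the map $x\mapsto b(x,\cdot\,)$ takes $G$ onto $G^\vee$. Its \emph{asymmetry} (\emph{cf}.\ Riehm~\cite{Riehm}) is the linear map $g\colon V\to V$ defined by
\[
b(y,x)=b(gx,y)\quad\text{for all }x,y\in V.
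\]
\end{definition}

By \S\ref{ss.module}, self-dualities are the same as isomorphisms from the dimension module of $A$ to that of $A^T$. This has two consequences. First, if $B\in\operatorname{GL}_d(\Z)$ satisfies $AB=BA^T$, then $b(x,y)=xBy^T$ is a self-duality. Second, if $b$ is one self-duality, then every self-duality has the form
\begin{equation}\label{eq.torsor}
b'(x,y)=b(fx,y),\qquad f\in\operatorname{Aut}(G,\delta).
\end{equation}

\begin{lemma}\label{lem.asymmetry}
The asymmetry $g$ of a self-duality $b$ is an automorphism of $(G,\delta)$, and $b(gx,gy)=b(x,y)$.
\end{lemma}

\begin{proof}
Let $M$ and $B$ be the matrices of $\delta$ and $b$ in a basis of a generating lattice. The form $b$ is a self-duality if and only if $MB=BM^T$ and the matrices $M^kB$ and $B^{-1}M^k$ are integral for large $k$. Transposing, we obtain the same conditions for $B^T$. Thus, the transposed form is also a self-duality, and the first statement follows from~\eqref{eq.torsor}. For the second, $b(gx,gy)=b(gy,x)=b(x,y)$.
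\end{proof}

We call $n\ge1$ \emph{separating} if distinct eigenvalues of $A$ have distinct $n$-th powers. The integer $1$ and all large primes are separating.

\begin{lemma}\label{lem.separating}
If $n$ is separating, then $(G,\delta)$ and $(G,\delta^n)$ have the same self-dualities.
\end{lemma}

\begin{proof}
Since $\delta$ is invertible, taking the $n$-th power preserves the sizes of its Jordan blocks. Hence, the minimal polynomials of $\delta$ and $\delta^n$ have the same degree, and $\Q[\delta^n]=\Q[\delta]$. Therefore, $\delta$ is self-adjoint for a form if and only if $\delta^n$ is. The groups $G$ and $G^\vee$ are the same for both modules.
\end{proof}

\subsection{The $2$-adic completion}\label{ss.completion}
Put $\hat G:=\varprojlim G/2^kG$. Suppose that $G$ is the direct limit of a free abelian group $\Lambda$ of finite rank under an endomorphism, also denoted by $\delta$. We have the Fitting decomposition
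\[
\Lambda\otimes\Z_2=\Lambda^{u}\oplus\Lambda^{0},
\]
where $\delta$ is invertible on $\Lambda^u$ and $\delta^k\to0$ on $\Lambda^0$. The group $G/2^kG$ is the direct limit of $\Lambda/2^k\Lambda$, which is $\Lambda^u/2^k\Lambda^u$. Hence,
\begin{equation}\label{eq.completion}
\hat G\cong\Lambda^u,
\end{equation}
compatibly with all endomorphisms of $\Lambda$ that commute with $\delta$.

\begin{definition}
Let $r$ be a power of $2$. A self-duality is \emph{$r$-admissible} if its asymmetry $g$ satisfies $g^r=\id$ and permutes some $\Z_2$-basis of $\hat G$.
\end{definition}

\section{Reversals of shifts of finite type}\label{s.reversals}

\subsection{Presentations}\label{ss.presentations}
For a square matrix $A$ of nonnegative integers, $\sigma_A$ is the shift $(\sigma x)_t=x_{t+1}$ on the space of bi-infinite paths in the graph with adjacency matrix $A$. We use the following standard facts, see~\cite[Chapters 2, 4 and 7]{LM}.
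\begin{itemize}
\item Up to conjugacy, the mixing shifts of finite type are the shifts $\sigma_A$ with $A$ primitive of spectral radius $\lambda>1$.
\item The shifts $\sigma_A^n$ and $\sigma_A^{-1}$ are conjugate to $\sigma_{A^n}$ and $\sigma_{A^T}$, respectively.
\item If $R,S$ are nonnegative integral matrices, then $\sigma_{RS}$ and $\sigma_{SR}$ are conjugate.
\item Conjugate shifts have isomorphic dimension modules.
\end{itemize}
The next statement is known (see~\cite{KLP} and~\cite[Corollary 4.2]{Ryu2}); we recall its proof.

\begin{proposition}\label{prop.presentation}
If a shift of finite type has a reversal $\varphi$ with $\varphi^{2r}=\id$, then it is conjugate to $\sigma_{A'}$, where $A'$ is a zero-one matrix such that $A'P=PA'^T$ for a permutation matrix $P$ with $P^{2r}=I$. Under this conjugacy, $\varphi$ acts on sequences of vertices by $\varphi(x)_t=\tau(x_{-t})$, where $\tau$ is the permutation given by $P$.
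\end{proposition}

\begin{proof}
Take the common refinement of the images of the time-zero partition under the powers of $\varphi$. It is a generating clopen partition, and $\varphi$ permutes its elements by a permutation $\tau$ with $\tau^{2r}=\id$. In the corresponding coding, $\varphi(x)_t=\tau(x_{-t})$. This form is kept when we pass to the alphabet of blocks $x_{-k}\ldots x_k$. For large $k$, the resulting shift is the vertex shift of a zero-one matrix $A'$, and $A'(i,j)=A'(\tau j,\tau i)$. With $P(i,\tau i)=1$, this is the required identity.
\end{proof}

In the opposite direction, we construct reversals from bipartite graphs.

\begin{lemma}\label{lem.bipartite}
Let $\gamma$ be a permutation of a finite set $\Omega$ with $\gamma^r=\id$, and let $R,S$ be nonnegative integral $\Omega\times\Omega$ matrices such that
\begin{equation}\label{eq.twisted}
R(i,j)=R(\gamma j,i),\qquad S(j,k)=S(k,\gamma j)
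\end{equation}
for all $i,j,k\in\Omega$. Then $\sigma_{RS}$ has a reversal $\varphi$ with $\varphi^{2r}=\id$.
\end{lemma}

\begin{proof}
Let $\Omega'$ be a second copy of $\Omega$. Consider the graph on $\Omega\sqcup\Omega'$ with $R(i,j)$ numbered edges $i\to j'$ and $S(j,k)$ numbered edges $j'\to k$. Define $\tau$ on vertices by $\tau(i)=i'$ and $\tau(j')=\gamma j$. By~\eqref{eq.twisted}, there are as many edges $\tau(w)\to\tau(v)$ as edges $v\to w$. So $\tau$ extends to a direction reversing bijection of the edges that preserves their numbers. It takes $R$-edges to $R$-edges, and $\tau^{2r}=\id$.

The shift $\sigma_{RS}$ is conjugate to the shift by two steps on the space of paths $(e_t)$ in which $e_t$ is an $R$-edge for even $t$. Put $\varphi(e)_t:=\tau(e_{-t})$.
\end{proof}

\subsection{The necessary condition}

\begin{proposition}\label{prop.necessary}
Let $r$ be a power of $2$, and let $n$ be separating. If $\sigma_A^n$ has a reversal $\varphi$ with $\varphi^{2r}=\id$, then $(G_A,\delta)$ has an $r$-admissible self-duality.
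\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop.presentation} to $\sigma_A^n$, obtaining $d'\times d'$ matrices $A'$ and $P$, and identify $(G_A,\delta^n)$ with the dimension module of $A'$. The form $b(x,y)=xPy^T$ is a self-duality of this module and hence, by Lemma~\ref{lem.separating}, of $(G_A,\delta)$. Since $P^T=P^{-2}P$, its asymmetry $g$ is induced by the permutation matrix $P^{-2}$, which commutes with $A'$. In particular, $g^r=\id$.

Let $C$ be the cyclic $2$-group generated by $P^{-2}$. By~\eqref{eq.completion}, $\hat G$ is a direct summand of the $\Z_2[C]$-module $\Z_2^{d'}$. The latter is a sum of modules $\Z_2[C/C']$, $C'\subset C$. These are indecomposable, since the rings $\Z_2[C/C']$ are local. By the Krull--Schmidt theorem, $\hat G$ is also a sum of such modules, \emph{i.e.}, it has a basis permuted by $g$.
\end{proof}

\subsection{The set of orders}
The following lemma is an application of the marker method, \emph{cf}.~\cite{BLR} and, for flips,~\cite{CK}.

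\begin{lemma}\label{lem.markers}
If a mixing shift of finite type $(X,\sigma)$ has a reversal $\varphi$ of order $2r$, then it has a reversal of order $q$ for each positive multiple $q$ of $2r$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop.presentation}, we can assume that $X$ is a vertex shift in which all letters occur and that $\varphi(x)_t=\tau(x_{-t})$. Let $\Gamma=\Z\rtimes\Z/2r$ be the group of formal products $\sigma^s\varphi^j$; it acts on $X$.

Choose two periodic orbits with different least periods $p_-,p_+$, and put $p:=p_-p_+$. Since $X$ is infinite and mixing, there is an allowed word $w$ that contains all letters and is not $p$-periodic. By mixing, we can find integers $0<l<l'$ and distinct points $x^i\in X$, $i\in\Z/q$, with the following properties:
\begin{itemize}
\item they agree with each other outside $[-l,l]$;
\item they contain a copy of $w$ in $[-l',-l)$ and a copy in $(l,l']$;
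\item they are periodic of least period $p_-$ on $(-\infty,-l']$, and of least period $p_+$ on $[l',\infty)$.
\end{itemize}
We claim that, for $\gamma\in\Gamma$,
\begin{equation}\label{eq.free}
\gamma x^i=x^{i'}\quad\text{implies}\quad\gamma=1.
\end{equation}
Let $\gamma=\sigma^s\varphi^j$. Comparing the periods of the left tails shows that $j$ is even. The least $t$ with $x_t\ne x_{t+p}$ is the same for all points $x^i$, and it is not changed by $\varphi^j$; hence, $s=0$. Then $\tau^j$ fixes every letter of $w$, so that $\varphi^j=\id$. This proves~\eqref{eq.free}.

Let $U_i$ be the set of points that agree with $x^i$ on $[-N,N]$, and let $U:=\bigcup_iU_i$. By~\eqref{eq.free}, we can fix $N>l'$ so large that $\gamma U\cap U=\varnothing$ for the finitely many elements $\gamma=\sigma^s\varphi^j\ne1$ with $|s|\le2l'$. Call $\gamma=\sigma^s\varphi^j$ a \emph{marker} of $x\in X$ if $x\in\gamma U$. The \emph{center} of this marker is $-s$. Its \emph{core} and \emph{window} are the intervals of radii $l$ and $N$ about the center.

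By the choice of $N$, the centers of distinct markers of $x$ are more than $2l'$ apart. Moreover, the core of one marker does not meet the window of another. Otherwise, one of the two images of $w$ belonging to the first marker would lie in the window of the second, at distance more than $l'$ from its center, where $x$ is $p$-periodic. For the same reason, the only marker of $x^i$ is $1$.

Define $\psi(x)$ as follows: for each marker $\gamma$ of $x$, with $x\in\gamma U_i$, replace the letters in the core with those of $\gamma x^{i+1}$. Each marker of $x$ is a marker of $\psi(x)$. Any other marker of $\psi(x)$ would have its window disjoint from all modified cores, and so it would be a marker of $x$ as well. Thus, $x$ and $\psi(x)$ have the same markers, and $\psi^q=\id$. The map $\psi$ is continuous and, by construction, commutes with $\Gamma$.

It follows that $\varphi\psi$ is a reversal and $(\varphi\psi)^q=\id$. Conversely, if $(\varphi\psi)^j=\id$, then $\varphi^jx^{i+j}=x^i$, and~\eqref{eq.free} implies that $q$ divides $j$.
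\end{proof}

\begin{corollary}\label{cor.orders}
Let $\sigma$ be a mixing shift of finite type with a reversal of finite order. Then $\rho(\sigma)=2^k$ for some $k\ge1$, and the finite orders of the reversals of $\sigma$ are exactly the multiples of $2^k$.
\end{corollary}

\begin{proof}
An odd power of a reversal is a reversal. Hence, if there is a reversal of order $2^ac$ with $c$ odd, there is one of order $2^a$. Here $a\ge1$, since $\sigma\ne\sigma^{-1}$. Thus, $\rho(\sigma)$ is a power of $2$ that divides all finite orders. Its multiples occur by Lemma~\ref{lem.markers}.
\end{proof}

\section{Reversals via frames}\label{s.frames}

\subsection{The set-up}
In this section, $A$ is a primitive $d\times d$ matrix with spectral radius $\lambda>1$, and $b$ is an $r$-admissible self-duality of $(G,\delta)$ with asymmetry $g$. Let $p\in V\otimes\R$ be a positive left Perron eigenvector, and define the functional $\ell$ by
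\begin{equation}\label{eq.perron}
\lim_{k\to\infty}\lambda^{-k}\delta^kx=\ell(x)p.
\end{equation}
Since $\delta$ is self-adjoint,
\begin{equation}\label{eq.bpp}
b(x,p)=b(p,x)=\ell(x)\,b(p,p).
\end{equation}
In particular, $b(p,p)\ne0$. Changing the sign of $b$ does not change $g$, so we assume that $b(p,p)>0$. The vector $gp$ is proportional to $p$, and $b(gp,p)=b(p,p)$. Hence, $gp=p$ and $\ell\circ g=\ell$.

\begin{definition}
A \emph{frame} consists of a finite set $\Omega$, a permutation $\gamma$ of $\Omega$ with $\gamma^r=\id$, and elements $u_i\in G$, $v_i\in G^\vee$, $i\in\Omega$, such that
\[
u_{\gamma i}=gu_i,\qquad v_{\gamma i}=v_i\circ g^{-1},\qquad \sum_{i\in\Omega}v_i(x)u_i=x\quad\text{for all }x\in V.
\]
A frame is \emph{positive} if $\ell(u_i)>0$ and $v_i(p)>0$ for all $i$.
\end{definition}

\subsection{Existence of positive frames}
The $2$-adic condition enters only in the next lemma.

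\begin{lemma}\label{lem.frame}
A frame exists.
\end{lemma}

\begin{proof}
Let $C=\Z/r$ act on $G$ through $g$. Adding up the images of a generating lattice under $C$, we obtain a $C$-invariant generating lattice $L$. Put $\mathcal E:=\End_{C}(L)$, and let $\mathcal I\subset\mathcal E$ be the ideal of endomorphisms that factor equivariantly through a finitely generated permutation module. Thus, $\mathcal I$ is the sum of the images of the composition maps
\[
\Hom_C(L,\Z[C/C'])\otimes\Hom_C(\Z[C/C'],L)\to\mathcal E,\qquad C'\subset C.
\]
Since $\Z_2$ is flat over $\Z$, the ideal $\mathcal I\otimes\Z_2$ consists of the endomorphisms of $L\otimes\Z_2$ that factor through a permutation $\Z_2[C]$-module.

Multiplication by $r$ factors through the free module $\Z[C]\otimes L$, where $C$ acts on the first factor, via $x\mapsto\sum_{c\in C}c\otimes c^{-1}x$ and $c\otimes x\mapsto cx$. Hence, $r\mathcal E\subset\mathcal I$. It follows that $\mathcal E/\mathcal I$ is a finite $2$-group, and so $\mathcal E\cap(\mathcal I\otimes\Z_2)=\mathcal I$.

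Let $e$ be the projection of $L\otimes\Z_2=L^u\oplus L^0$ onto $L^u$. By~\eqref{eq.completion} and admissibility, $L^u$ is a permutation module, so $\delta^ke\in\mathcal I\otimes\Z_2$. For large $k$, the endomorphism $\delta^k(1-e)$ is divisible by $r$. Hence, $\delta^k\in\mathcal I$.

Write a factorization of $\delta^k$ through a permutation module $\Z^\Omega$ in coordinates:
\[
\delta^kx=\sum_{i\in\Omega}v_i(x)\bar u_i,\qquad \bar u_i\in L,\quad v_i\in\Hom(L,\Z)\subset G^\vee.
\]
Both factors are equivariant, so the elements $u_i:=\delta^{-k}\bar u_i$ and $v_i$ form a frame.
\end{proof}

The following lemma is an equivariant counterpart of the passage from a matrix with a dominant eigenvalue to an eventually positive one, \emph{cf}.\ Handelman~\cite{Handelman}.

\begin{lemma}\label{lem.positive}
A positive frame exists.
\end{lemma}

\begin{proof}
Start with a frame $(u_i,v_i)_{i\in\Omega}$. Summing over orbits, we find $g$-invariant elements $\bar u\in G$ and $\bar v\in G^\vee$ with $\ell(\bar u)>0$ and $\bar v(p)>0$. For a large integer $k$, put
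\[
u:=\delta^{-k}\bar u,\qquad v:=\bar v\circ\delta^{-k},\qquad \varepsilon:=\ell(u),\qquad \varepsilon':=v(p).
\]
Both $\varepsilon$ and $\varepsilon'$ are constant positive multiples of $\lambda^{-k}$. There are unique integers $m_i,n_i$ such that $u_i':=u_i-m_iu$ and $v_i':=v_i-n_iv$ satisfy
\[
0<\ell(u'_i)\le\varepsilon,\qquad 0<v'_i(p)\le\varepsilon'.
\]
These integers are constant on the orbits of $\gamma$, and they are $O(\lambda^k)$. On the other hand, $K:=\sum_im_in_i$ satisfies
\[
K\varepsilon\varepsilon'\longrightarrow\sum_iv_i(p)\ell(u_i)=\ell(p)=1\qquad(k\to\infty),
\]
so that $K$ grows like $\lambda^{2k}$. For large $k$, we can therefore write $K=K_1+K_2$ with integers $K_1>\sum_i|n_i|$ and $K_2>\sum_i|m_i|$. In $V^*\otimes V$, we have
\[
\sum_iv_i\otimes u_i=\sum_iv_i'\otimes u_i'
+v\otimes\Bigl(K_1u+\sum_in_iu_i'\Bigr)
+\Bigl(K_2v+\sum_im_iv_i'\Bigr)\otimes u.
\]
The two expressions in parentheses are $g$-invariant. By the choice of $K_1$ and $K_2$, the functional $\ell$ is positive on the first, and the second is positive on $p$. Thus, the right-hand side is a positive frame, indexed by $\Omega$ and two additional fixed points.
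\end{proof}

\subsection{Large powers}

\begin{proof}[Proof of Theorem~\ref{th.criterion}]
The implication $(1)\Rightarrow(2)$ holds since large primes are separating, and $(2)\Rightarrow(3)$ is Proposition~\ref{prop.necessary}.

Assume (3), and let $(u_i,v_i)_{i\in\Omega}$ be a positive frame. Define $z_i\in G$ by $v_i=b(z_i,\cdot\,)$. Then $z_{\gamma i}=gz_i$ by Lemma~\ref{lem.asymmetry}, and $\ell(z_i)>0$ by~\eqref{eq.bpp}. The frame identity gives $b(x,\cdot\,)=\sum_jb(x,u_j)v_j$, \emph{i.e.},
\begin{equation}\label{eq.dualframe}
x=\sum_jb(x,u_j)z_j\quad\text{for all }x\in V.
\end{equation}
Let $e_1,\ldots,e_d$ be the standard basis of $\Z^d$. For integers $a,c\ge d$, define matrices
\begin{align*}
R(i,j)&:=b(u_i,\delta^au_j), & S(j,k)&:=b(z_k,\delta^cz_j),\\
U(s,i)&:=v_i(e_sA^a), & W(i,s)&:=(\delta^cu_i)e_s^T,
\end{align*}
where $i,j,k\in\Omega$ and $1\le s\le d$. If $a$ and $c$ are large enough, all entries are integers, by the definitions of $G$ and $G^\vee$, and they are positive, by the Perron--Frobenius theorem, \eqref{eq.perron} and~\eqref{eq.bpp}. Every sufficiently large $n$ is a sum $a+c$ of two such integers.

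By the frame identity, $UW=A^n$. By the definitions and~\eqref{eq.dualframe},
\[
(WU)(i,k)=v_k(\delta^nu_i)=(RS)(i,k).
\]
Hence, $\sigma_A^n$ is conjugate to $\sigma_{RS}$. Finally,
\[
R(i,j)=b(gu_j,\delta^au_i)=R(\gamma j,i),\qquad
S(j,k)=b(gz_j,\delta^cz_k)=S(k,\gamma j),
\]
and Lemma~\ref{lem.bipartite} gives the required reversal. For $r=1$, condition (3) says only that $b$ is symmetric.
\end{proof}

\begin{corollary}\label{cor.simple}
Let $\sigma_A$ be a reversible mixing shift of finite type given by a primitive $d\times d$ matrix $A$.
\begin{enumerate}
\item If the nonzero eigenvalues of $A$ are simple, all large powers of $\sigma_A$ have flips.
\item If $\rho(\sigma_A)<\infty$, then $\rho(\sigma_A^n)\le4d$ for all large $n$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A self-duality $b$ exists since $\sigma_A$ is reversible. We have $V=\Q[\delta]x$ for some~$x$, and $b(\delta^ix,\delta^jx)=b(\delta^{i+j}x,x)$. So $b$ is symmetric (this observation is due to Taussky and Zassenhaus~\cite{TZ}), and Theorem~\ref{th.criterion} applies.

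(2) By Corollary~\ref{cor.orders} and Proposition~\ref{prop.necessary}, there is an $r$-admissible self-duality for some $r$, and we can take $r$ to be the order of its asymmetry. A rational matrix whose order $r$ is a power of $2$ has size at least $r/2$. Hence, $2r\le4d$, and Theorem~\ref{th.criterion} applies.
\end{proof}

\section{Lattices with few self-dualities}\label{s.lattices}

By Corollary~\ref{cor.simple}, the matrix in Theorem~\ref{th.infinite} must have multiple eigenvalues. We glue five eigenlattices so that, modulo an integer $m$, all automorphisms are essentially scalar. The gluing is the usual construction of an overlattice from an isotropic subgroup (see Nikulin~\cite{Nikulin}), applied to a form that is not symmetric. The subgroup is a variant of the graph code of a pentagon, \emph{cf}.~\cite{SW}.

\subsection{The gluing}\label{ss.gluing}
A \emph{gluing datum} $(F,m,\eta,c)$ consists of
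\begin{itemize}
\item a nonzero free abelian group $F$ of finite rank and an integer $m\ge2$,
\item an endomorphism $\eta$ of $F$ inducing an automorphism of $F/mF$ whose order is prime to $5$,
\item a unimodular integral bilinear form $c$ on $H:=F\oplus F$,
\end{itemize}
subject to condition~\eqref{eq.integral} below.

Let $H_0,\ldots,H_4$ be copies of $H$, with coordinates $z_i=(x_i,y_i)$; subscripts are read modulo $5$. Put
\[
L:=\Bigl\{z\in\bigoplus_iH_i\Bigm| y_i\equiv x_{i-1}+\eta x_{i+1}\bmod mF\text{ for all }i\Bigr\}.
\]
We require that the form
\begin{equation}\label{eq.integral}
b(z,z'):=\frac1m\sum_ic(z_i,z_i')\quad\text{take integral values on }L.
\end{equation}
The determinant of $b$ on $\bigoplus H_i$ is $\pm m^{-10\rk F}$, and $L$ has index $m^{5\rk F}$. Hence, $b$ is unimodular on $L$.

Let $\delta$ act on $H_i$ as multiplication by $\lambda_i:=1+mi$, $i=0,\ldots,4$. It is self-adjoint for $b$. It preserves $L$, since $\delta-1$ maps $\bigoplus H_i$ into $\bigoplus mH_i\subset L$.

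Denote by $\Z_{(m)}$ the ring of rationals whose denominators are prime to $m$.

\begin{lemma}\label{lem.rigid}
Let $f$ be an automorphism of $L\otimes\Z_{(m)}$ commuting with $\delta$. Then $f$ preserves each $H_i\otimes\Z_{(m)}$, and it acts on all groups $H_i/mH_i$ by
\[
(x,y)\mapsto(ax,ay),
\]
where $a$ is an automorphism of $F/mF$ that commutes with $\eta$.
\end{lemma}

\begin{proof}
The eigenvalues $\lambda_i$ are distinct, so $f$ commutes with the projections to the spaces $H_i\otimes\Q$. The image of $L$ under such a projection is $H_i$. Hence, $f$ restricts to an automorphism of $H_i\otimes\Z_{(m)}$. Write its reduction modulo $m$ as
\[
(x,y)\mapsto(a_ix+a_i'y,\ e_i'x+e_iy).
\]
Fix $j$ and $x\in F$. Consider the element of $L$ with $x_j=x$, $y_{j+1}=x$, $y_{j-1}=\eta x$, and all other coordinates zero. Modulo $m$, its image under $f$ has components
\[
(a'_{j-1}\eta x,\ e_{j-1}\eta x),\qquad(a_jx,\ e_j'x),\qquad(a'_{j+1}x,\ e_{j+1}x)
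\]
in positions $j-1$, $j$, $j+1$, and zero in positions $j\pm2$. This image satisfies the congruences that define $L$.

The congruence with $i=j+2$ gives $a'_{j+1}=0$. As $j$ is arbitrary, all $a_i'$ vanish. The congruences with $i=j$, $j+1$ and $j-1$ then give
\[
e_j'=0,\qquad e_{j+1}=a_j,\qquad e_{j-1}\eta=\eta a_j.
\]
Therefore, $a_{j-2}=\eta a_j\eta^{-1}$. Applying this five times, we find that $a_j$ commutes with $\eta^5$, hence with $\eta$. It follows that all $a_j$ and $e_j$ are equal.
\end{proof}

\subsection{The associated shift}\label{ss.shift}
Let $d:=\rk L=10\rk F$, and let $M$ and $B$ be the matrices of $\delta$ and $b$ in a basis of $L$. Then $B\in\operatorname{GL}_d(\Z)$ and $MB=BM^T$. Consider the columns
\[
\xi:=(1,-1,0)^T,\qquad\zeta:=(1,0,-1)^T.
\]
Both have coordinate sum zero, and $\xi^T\zeta=1$. Let $\mathbf 1$ be the column of $3d$ ones, and put $J:=\mathbf 1\mathbf 1^T$. Choose an integer $s$ larger than the absolute values of all entries of $B$ and $B^{-1}M$. Then the $3d\times3d$ matrices
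\[
R:=B\otimes\xi\xi^T+sJ,\qquad S:=B^{-1}M\otimes\zeta\zeta^T+sJ
\]
have positive integral entries. The shift \emph{associated} with the gluing datum is $\sigma_A$, where
\begin{equation}\label{eq.A}
A:=RS=M\otimes\xi\zeta^T+3ds^2J.
\end{equation}

\begin{proposition}\label{prop.shift}
The associated shift has the following properties.
\begin{enumerate}
\item It is mixing and reversible.
\item Its dimension module is that of $M\oplus[\lambda]$, where $\lambda=(3ds)^2$. Every $n\ge1$ is separating.
\item The asymmetry of any self-duality of this module preserves each $H_i\otimes\Z_{(m)}$. On $H_i/mH_i$, it induces the asymmetry of the form $(z,z')\mapsto c(az,z')$, for some automorphism $a$ of $F/mF$ that commutes with $\eta$.
\item If the asymmetry $g$ of $b$ permutes the chosen basis of $L$ and $g^r=\id$, then $\sigma_A$ has a reversal $\varphi$ with $\varphi^{2r}=\id$.
\end{enumerate}
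\end{proposition}

\begin{proof}
(1) The matrix $A$ is positive, and
\[
SR=M^T\otimes\zeta\xi^T+3ds^2J=A^T.
\]
Hence, $\sigma_A$ is conjugate to $\sigma_{A^T}$, \emph{i.e.}, to $\sigma_A^{-1}$.

(2) We have $A=UW$ and $M\oplus[\lambda]=WU$, where
\[
U:=\begin{pmatrix}M\otimes\xi&3ds^2\,\mathbf 1\end{pmatrix},\qquad
W:=\begin{pmatrix}I\otimes\zeta^T\\ \mathbf 1^T\end{pmatrix}.
\]
All eigenvalues of $A$ are nonnegative, so every $n$ is separating.

(3) The number $\lambda$ is the common row sum of $A$. So it is the Perron eigenvalue and differs from all $\lambda_i$. The matrix $B\oplus[1]$ defines one self-duality, and any other is obtained from it by an automorphism $f$ as in~\eqref{eq.torsor}. Since $f$ preserves the eigenspaces, it preserves the summand $\bigcup_k\delta^{-k}L$ of the dimension group. The $\lambda_i$ are prime to $m$, so the tensor product of this summand with $\Z_{(m)}$ is $L\otimes\Z_{(m)}$. Thus, Lemma~\ref{lem.rigid} applies to $f$.

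The eigenspaces are mutually orthogonal for any self-duality. On $H_i\otimes\Z_{(m)}$, the new self-duality is $1/m$ times the unimodular form $c(fz,z')$. Hence, its asymmetry preserves $H_i\otimes\Z_{(m)}$ and reduces modulo $m$ to the asymmetry of $c(az,z')$.

(4) Let $\gamma$ be the permutation of the basis induced by $g$, and let $\Pi$ be its matrix, $\Pi(i,\gamma i)=1$. Then $B^T=\Pi B$, and
\[
(B^{-1}M)^T=M^TB^{-1}\Pi^{-1}=(B^{-1}M)\Pi^T.
\]
Hence, $R^T=\tilde\Pi R$ and $S^T=S\tilde\Pi^T$ for $\tilde\Pi:=\Pi\otimes I_3$. These are the identities~\eqref{eq.twisted}, and Lemma~\ref{lem.bipartite} applies.
\end{proof}

\section{Applications}\label{s.applications}

\subsection{A shift without reversals of finite order}
We use a form that is symmetric modulo $5$ and skew-symmetric modulo $3$.

\begin{proof}[Proof of Theorem~\ref{th.infinite}]
Take $F=\Z$, $m=15$, $\eta=4$, and let $c$ have the Gram matrix
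\[
\begin{pmatrix}15&2\\112&15\end{pmatrix},
\]
whose determinant is $1$. The order of $\eta$ modulo $15$ is $2$. We have
\[
c\bigl((x,y),(x',y')\bigr)\equiv2xy'+7yx'\pmod{15}.
\]
Hence, for $z,z'\in L$,
\begin{align*}
\sum_ic(z_i,z_i')&\equiv\sum_i\bigl(2x_i(x'_{i-1}+4x'_{i+1})+7(x_{i-1}+4x_{i+1})x_i'\bigr)\\
&=\sum_i\bigl(30\,x_ix'_{i-1}+15\,x_ix'_{i+1}\bigr)\equiv0\pmod{15}.
\end{align*}
This is~\eqref{eq.integral}. The associated matrix $A$ is positive of size $30$, and $\sigma_A$ is reversible by Proposition~\ref{prop.shift}(1). A reversal of $\sigma_A$ also reverses all its powers.

Let $g$ be the asymmetry of an arbitrary self-duality. Since $11\cdot2\equiv7$ and $11\cdot7\equiv2$ modulo $15$, we have
\[
c(z',z)\equiv11\,c(z,z')\pmod{15}.
\]
The same congruence holds for the form $c(az,z')$, as $a\in(\Z/15)^\times$ is a scalar. By Proposition~\ref{prop.shift}(3), $g$ acts on $H_0/15H_0$ as multiplication by $11$. Thus, the trace of $g$ on the plane $H_0\otimes\Q$ is congruent to $7$ modulo $15\Z_{(15)}$. However, a rational $2\times2$ matrix of finite order has trace $0$, $\pm1$ or $\pm2$. Therefore, $g$ has infinite order.

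If some power $\sigma_A^n$ had a reversal of finite order, it would have one whose order is a power of $2$. Since $n$ is separating, this contradicts Proposition~\ref{prop.necessary}.
\end{proof}

\begin{remark}\label{rem.explicit}
Let $N$ be the $5\times5$ circulant matrix with $N(j,j+1)=1$, $N(j,j-1)=4$ and all other entries zero. In the coordinates $(x_0,\ldots,x_4,y_0,\ldots,y_4)$, a basis of $L$ is given by the rows of $Q=\bigl(\begin{smallmatrix}I&N\\0&15I\end{smallmatrix}\bigr)$. In this basis, $M=\bigl(\begin{smallmatrix}D&T\\0&D\end{smallmatrix}\bigr)$, where
\[
D=\operatorname{diag}(1,16,31,46,61),\qquad
T=\begin{pmatrix}
0&1&0&0&16\\
-4&0&1&0&0\\
0&-4&0&1&0\\
0&0&-4&0&1\\
-4&0&0&-4&0
\end{pmatrix}.
\]
With $K=\bigl(\begin{smallmatrix}15I&2I\\112I&15I\end{smallmatrix}\bigr)$, we have
\[
B=\tfrac1{15}QKQ^T,\qquad B^{-1}M=15\,(Q^{-1})^TK^{-1}(D\oplus D)Q^{-1}.
\]
The rows of $Q$ have $\ell^1$-norm at most $15$, and the columns of $Q^{-1}$ have $\ell^1$-norm at most $1$. Hence, the entries of both matrices are at most $15\cdot112\cdot61$ in absolute value, and we can take $s=10^6$. Thus, Theorem~\ref{th.infinite} holds for
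\[
A=\begin{pmatrix}D&T\\0&D\end{pmatrix}\otimes
\begin{pmatrix}1&0&-1\\-1&0&1\\0&0&0\end{pmatrix}+3\cdot10^{13}\,J.
\]
We have not tried to minimize the size of $A$ or of its entries.
\end{remark}

\subsection{Shifts with a prescribed least order}

\begin{proof}[Proof of Theorem~\ref{th.orders}]
The first two statements follow from Corollary~\ref{cor.orders}. The value $\infty$ is realized by Theorem~\ref{th.infinite}, and the value $2$ by a full shift. It remains to realize $\rho=2r$, where $r\ge2$ is a power of $2$.

Let $F=\Z[t]/(t^r-1)$, with the inner product $\langle\,\cdot\,,\cdot\,\rangle$ for which the powers of $t$ are orthonormal. Take $m=2$, $\eta=-t$, and
\[
c\bigl((x,y),(x',y')\bigr):=\langle x,y'\rangle+\langle y,tx'\rangle.
\]
This form is unimodular, and $c(z',z)=c(tz,z')$. For $z,z'\in L$, the sum $\sum_ic(z_i,z_i')$ is congruent modulo $2$ to
\[
\sum_i\bigl(\langle x_i,x'_{i-1}-tx'_{i+1}\rangle+\langle x_{i-1}-tx_{i+1},tx_i'\rangle\bigr)=0.
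\]
So we have a gluing datum, and the asymmetry of $b$ is multiplication by $t$. The lattice $L$ is a free $F$-module, with coordinates $x_i$ and $\frac12(y_i-x_{i-1}+tx_{i+1})$. Hence, it has a $\Z$-basis permuted by $t$, and we use this basis to define $A$. By Proposition~\ref{prop.shift}(4), $\rho(\sigma_A^n)\le2r$ for all $n\ge1$.

Let $g$ be the asymmetry of an arbitrary self-duality. An automorphism of $F/2F$ that commutes with $\eta$ is multiplication by a unit $a$ of this ring. Denote by $a\mapsto\bar a$ the involution $t\mapsto t^{-1}$, so that $c(z,az')=c(\bar az,z')$. Then
\[
c(az',z)=c(tz,az')=c\bigl(a\cdot(t\bar aa^{-1})z,z'\bigr).
\]
By Proposition~\ref{prop.shift}(3), $g$ acts on $H_0/2H_0$ as multiplication by $t\bar aa^{-1}$ for some such~$a$.

Write $F/2F=\F_2[\pi]/(\pi^r)$, where $\pi=t-1$. Since $t^2=1+\pi^2$, the involution is trivial modulo $\pi^2$. Hence, $t\bar aa^{-1}=1+\pi u$ for a unit $u$, and
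\[
(1+\pi u)^{r/2}=1+\pi^{r/2}u^{r/2}\ne1.
\]
Thus, $g^{r/2}\ne\id$. By Proposition~\ref{prop.necessary}, no power $\sigma_A^n$ has a reversal $\varphi$ with $\varphi^r=\id$. Since $\rho(\sigma_A^n)$ is a power of $2$, it equals $2r$.
\end{proof}

\subsection{The $2$-adic obstruction}
The last example shows that an asymmetry of finite order does not suffice.

\begin{proposition}\label{prop.2adic}
There is a reversible mixing shift of finite type $\sigma_A$ such that $G_A$ has a self-duality with asymmetry of order $2$, but no power $\sigma_A^n$, $n\ge1$, has a reversal of finite order.
\end{proposition}

\begin{proof}
Take $F=\Z$, $m=5$, $\eta=1$, and $c\bigl((x,y),(x',y')\bigr)=xy'-yx'$. Condition~\eqref{eq.integral} holds, since
\[
\sum_i\bigl(x_i(x'_{i-1}+x'_{i+1})-(x_{i-1}+x_{i+1})x_i'\bigr)=0.
\]
Let $\sigma_A$ be the associated shift. The self-duality $B\oplus[1]$ has asymmetry $(-\id)\oplus\id$.

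Let $g$ be the asymmetry of any self-duality, and suppose that $g$ has finite order. By Proposition~\ref{prop.shift}(3), its trace on each plane $H_i\otimes\Q$ is congruent to $-2$ modulo~$5$. So this trace equals $-2$, and $g=-\id$ on $L\otimes\Q$.

The Perron eigenvalue $\lambda=(30s)^2$ is even. Hence, by~\eqref{eq.completion}, $\hat G\cong L^u$, and this module is nonzero since $\lambda_0=1$. The automorphism $-\id$ does not permute any basis of a nonzero free $\Z_2$-module. Thus, no self-duality is $r$-admissible for any $r$, and the statement follows from Corollary~\ref{cor.orders} and Proposition~\ref{prop.necessary}.
\end{proof}

\end{document}
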